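\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\P{{\mathbb P}}\def\E{{\mathbb E}}\def\R{{\mathbb R}}
\def\X{{\mathbb X}}\def\K{{\mathbb K}}
\def\Bc{{\mathcal B}}\def\Gc{{\mathcal G}}\def\Nc{{\mathcal N}}
\def\Oc{{\mathcal O}}\def\Qc{{\mathcal Q}}\def\Rc{{\mathcal R}}
\def\Sc{{\mathcal S}}\def\Tc{{\mathcal T}}\def\Vc{{\mathcal V}}\def\Yc{{\mathcal Y}}
\def\xb{{\mathbf x}}\def\yb{{\mathbf y}}\def\gb{{\mathbf g}}
\def\one{{\mathbf 1}}\def\ty{{\mathsf s}}\def\eps{\varepsilon}
\def\dH{{\rm d}_{\mathbb H}}\def\Pfa{P_{\rm fa}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Spikes of the smoothed Wonham filter at every lag]{Spikes of the smoothed Wonham filter at every lag: critical window, lumpability and error exponent}
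\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov jump process is observed in white noise of size $1/\sqrt\gamma$ and is estimated with a lag. For two states and the lag $C\log\gamma/\gamma$, Bernardin, Chhaibi, Najnudel and Pellegrini proved that the spikes of the optimal estimator persist as $\gamma\to\infty$ if $C<2$, and disappear if $C>8$.

We find the limit for every lag, every jump process with bounded rates and every bounded observation function, injective or not. In a window of width $\sqrt{\log\gamma}/\gamma$ around the critical lag, spikes are deleted independently, with a Gaussian profile. For a finite chain, some lag removes all spikes if and only if the chain is lumpable. We also compute the exponent of the false alarm probability for identifiable finite chains. For two states it has a second transition, at $C=6+4\sqrt2$.
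\end{abstract}

\maketitle
\hrule
\tableofcontents
\hrule

\section{Introduction}

Consider a Markov jump process $\xb=(\xb_t\,;\,t\ge0)$ which is known only through the observation process
\begin{equation}\label{eq:obs}
d\yb_t=G(\xb_t)\,dt+\frac1{\sqrt\gamma}\,dB_t\ ,\qquad \yb_0=0\ ,
\end{equation}
where $B$ is a Brownian motion independent of $\xb$. In the basic example of Wonham \cite{Won64}, the states are $0$ and $1$, and $G$ is the identity. An observer who may wait a time $\delta$ before answering uses the smoothed filter
$$\pi^{\delta,\gamma}_t=\P\big(\xb_{t-\delta}=1\mid(\yb_s)_{s\le t}\big)\ .$$
For large $\gamma$ this estimator is accurate at most times. It can nevertheless make brief excursions of macroscopic height, called \emph{spikes}.

Bernardin, Chhaibi, Najnudel and Pellegrini \cite{BCNP22} studied how long one has to wait for the spikes to vanish. Take $\delta=C\log\gamma/\gamma$. According to their main theorem, the graph of $\pi^{\delta,\gamma}$ converges to the graph of $\xb$ decorated with Poissonian spikes if $C<2$, and to the bare graph if $C>8$. They conjectured that $8$ can be replaced by $2$. They left open the behaviour near $C=2$, as well as the case of more than two states.

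\medskip
{\bf A motivating example.} A device starts in a nominal state $o$, and a controller intervenes as soon as it believes that the device has left this state. The probability of a needless intervention before a time $H$ is
\begin{equation}\label{eq:pfa}
\Pfa(\delta,\gamma):=\P\Big(\sup_{t\le H}\P\big(\xb_{t-\delta}\ne o\mid(\yb_s)_{s\le t}\big)>\tfrac12\ \Big|\ \xb\equiv o\text{ on }[0,H]\Big)\ .
\end{equation}
For two states, this is the quantity which motivates \cite{BCNP22}. To choose $\delta$, one needs to know how it passes from a positive value to zero, and how small it becomes afterwards. The device may also have features, such as wear, which change its failure rate but do not show on the sensor. In that case $G$ is not injective.

\subsection{Informal statement of the results}
Our Main Theorem \ref{thm:main} gives the limit of the graph of the smoothed filter for all lags, on a general state space, with no identifiability assumption. Theorem \ref{thm:exponent} measures how rare the spikes are beyond the transition. They reveal three phenomena.

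\begin{itemize}
\item \emph{A Gaussian critical window.} For two states and
$$\gamma\delta=2\log\gamma+z\sqrt{8\log\gamma}\ ,$$
each spike keeps its full height with probability $\Phi(-z)$ and is erased otherwise, independently of the others. Here $\Phi$ is the standard normal distribution function. The conjectured threshold is thus correct, and at $C=2$ each spike survives with probability $\frac12$.
\item \emph{Spikes that no lag removes.} If $G$ is not injective, a long lag changes the direction of a spike and need not erase it. For a finite chain whose initial law has full support, the spikes can be removed exactly when the chain is lumpable with respect to $G$.
\item \emph{A second transition.} For two states and $\delta=C\log\gamma/\gamma$ with $C\ge2$,
\begin{equation}\label{eq:exp2}
\Pfa(\delta,\gamma)=\gamma^{-\min\left\{\frac{(C-2)^2}{8C},\,1\right\}+o(1)}\ .
\end{equation}
The exponent stops improving at $C=6+4\sqrt2$.
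\end{itemize}

The reason for the first phenomenon is that a spike is a false detection of a jump, and that for a Bayesian observer false detections have the same statistics as true ones. A true jump is detected when a Brownian motion with drift $\frac12$, run at speed $\gamma$, reaches the level $\log\gamma$. This delay has mean $2\log\gamma/\gamma$ and standard deviation $\sqrt{8\log\gamma}/\gamma$. A spike survives when the jump that it imitates is dated before $t-\delta$, that is, when the delay exceeds the lag.

\subsection{Literature review}
Stationary errors of the filter in this regime are of order $\log\gamma/\gamma$ \cite{KZ96,Gol00}. Such averages do not describe the spikes. Tilloy, Bauer and Bernard \cite{TBB15} found the law $dm/m^2$ of their heights by optional stopping, and normalised it with the jump rate. Rigorous one-dimensional results are in \cite{BB18,KL19,BCC+23}, and in \cite{BT25} for Poissonian noise. The work \cite{BBC+21} treats quantum trajectories in any finite dimension, in a topology which ignores spikes. The closest earlier work is \cite{BCNP22}. It relies on the scale function analysis of \cite{BCC+23} and on L\'evy's modulus of continuity.

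Our proof uses neither tool, but it borrows several ideas. Identity \eqref{eq:bayes} below is an exact form of the argument of \cite{TBB15}. Our alarm times are Shiryaev's detection rules \cite{Shi63}. We bound their delay from above with a window-limited generalised likelihood ratio test, and from below by a change of measure. Both techniques come from sequential analysis, see Lorden \cite{Lor71} and Lai \cite{Lai98}, where the asymptotic normality of detection delays is classical. The noise-free filter which carries the spikes was studied by Confortola and Fuhrman \cite{CF10} and by Calvia \cite{Cal18}.

\section{Statement of the problem and Main Theorem}

\subsection{The filter and its noise-free counterpart}

\subsubsection{General setup}
The state space $E$ is a standard Borel space. The process $\xb$ has jump rates $q(x,dx')$, with $q(x,\{x\})=0$ and $q(x,E)\le\Lambda$. Its initial law is arbitrary and does not depend on $\gamma$. We realise $\xb$ as a discrete-time chain which moves at the rings of an independent Poisson clock of rate $\Lambda$, and we set $\xb_s=\xb_0$ for $s<0$. The function $G:E\to\R^d$ in Eq.~\eqref{eq:obs} is bounded and measurable, and $(\Yc_t)$ is the filtration of $\yb$.

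Fix a horizon $H>0$ and a measurable $f:E\to\R^{d'}$ with $|f|\le1$. The smoothed filter is
$$\pi_t^{\delta,\gamma}:=\E\big[f(\xb_{t-\delta})\mid\Yc_t\big]\ .$$
It has continuous paths, see Section \ref{sec:transform}. If $E$ is finite and $f(i)$ is the $i$-th vertex of the simplex, it is the whole conditional law of $\xb_{t-\delta}$.

\subsubsection{Noise-free observation}
Let $\gb_t:=G(\xb_t)$ be the visible part of the signal, $(\Vc_t)$ its filtration, $J_1<J_2<\dots$ its jump times, and $J_0=0$. Let $\P_{\mathfrak h}$ be a regular conditional law of $\xb$ given that the history $\mathfrak h_k:=(\gb_0,J_1,\gb_{J_1},\dots,J_k,\gb_{J_k})$ equals $\mathfrak h$. We put
$$\bar\P_t:=\P_{\mathfrak h_k}(\,\cdot\mid J_{k+1}>t)\ \text{ if }J_k\le t<J_{k+1}\ ,\qquad
\bar\P^{\,b}_t:=\P_{(\mathfrak h_k,t,b)}\ \text{ if }J_k<t\le J_{k+1}\ .$$
Thus $\bar\P_t$ is the law of $\xb$ given $\Vc_t$, and $\bar\P_t^{\,b}$ is what this law would be if $\gb$ jumped to $b$ at time $t$.

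By \cite[Section 2.2]{Cal18}, the jump measure of $\gb$ has the $(\Vc_t)$-compensator $\nu_t(db)\,dt$, where
$$\nu_t(db):=\bar\E_t\Big[q\big(\xb_t,G^{-1}(db\setminus\{\gb_t\})\big)\Big]\ ,\qquad\nu_t(\R^d)\le\Lambda\ .$$
Equivalently \cite{Jac75}, given $\Vc_s$, the time and the destination of the first jump of $\gb$ after $s$ are distributed as
\begin{equation}\label{eq:nextjump}
\exp\Big(-\int_s^t\nu_u(\R^d)\,du\Big)\,\nu_t(db)\,dt\ ,
\end{equation}
where $\nu$ is evaluated along the path of $\gb$ frozen at time $s$. The same holds with $s=J_k$.

\subsection{Trajectorial limits}
\

{\bf Topology:} We write $\Gc(\pi)=\{(t,\pi_t)\,;\,0\le t\le H\}$. As in \cite{BCNP22}, compact subsets of $[0,H]\times\R^{d'}$ are compared in the Hausdorff distance $\dH$.

\medskip
{\bf Lags:} We let $\gamma\to\infty$ along a sequence, with lags $\delta_\gamma\ge0$ for which the limits
\begin{equation}\label{eq:lags}
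\delta:=\lim\delta_\gamma<\infty\ ,\qquad
p(\kappa):=\lim\Phi\left(\frac{2\log\gamma-\kappa\gamma\delta_\gamma}{\sqrt{8\log\gamma}}\right)\quad(\kappa>0)
\end{equation}
exist. Any choice of lags reduces to this case along subsequences. Indeed, all lags larger than $H$ give the same process on $[0,H]$. Moreover, if $\gamma\delta_\gamma/\log\gamma\to C\in[0,\infty]$, then $p(\kappa)=1$ for $C\kappa<2$ and $p(\kappa)=0$ for $C\kappa>2$, so that only one value of $\kappa$ needs a further extraction. Note that $p\equiv0$ if $\delta>0$.

\medskip
{\bf Limiting processes:} The noise-free smoother is $\bar\pi_t:=\bar\E_t[f(\xb_{t-\delta})]$. By Proposition \ref{prop:transform}, it is c\`adl\`ag and can only jump at the times $J_k$ and $J_k+\delta$. To a jump towards $b$ at time $t$, real or imagined, we attach two directions:
$$v^1_t(b):=\bar\E^{\,b}_t\big[f(\xb_{t-\delta})\big]-\bar\pi_{t-}\ ,\qquad
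v^0_t(b):=\bar\E^{\,b}_t\big[f(\xb_{(t-\delta)-})\big]-\bar\pi_{t-}\ .$$
When $\delta=0$, they point to the estimates of the state just after and just before that jump.

Given $\xb$, sample independently a Brownian motion $W$ in $\R^d$ and a Poisson point process of \emph{spikes} $(t,b,m)\in(0,H)\times\R^d\times(0,1)$ with intensity
$$dt\ \nu_t(db)\ \frac{dm}{m^2}\ .$$
Each spike $(t,b,m)$ and each jump $(t,b)=(J_k,\gb_{J_k})$ then receives an independent \emph{type} $\ty\in\{0,1\}$, equal to $1$ with probability $p(|b-\gb_{t-}|^2)$. The random compact set $\X^{\delta,p}$ has the following slice at time $t\in[0,H]$.
\begin{itemize}
\item At a spike $(t,b,m)$ of type $\ty$: the segment $\bar\pi_t+[0,m]\,v_t^{\ty}(b)$.
\item At a jump $t=J_k$ of type $\ty$: the polygonal line from $\bar\pi_{t-}$ through $\bar\pi_{t-}+v^\ty_t(\gb_t)$ to $\bar\pi_t$.
\item At $t=J_k+\delta$, if $\delta>0$: the segment $[\bar\pi_{t-},\bar\pi_t]$.
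\item At $t=0$: the closure $\K$ of $\{F(u,\gb_0u+W_u)\,;\,u\ge0\}$, where
$$F(u,y):=\E\big[f(\xb_0)\,e^{\gb_0\cdot y-u|\gb_0|^2/2}\big]\,\big/\,\E\big[e^{\gb_0\cdot y-u|\gb_0|^2/2}\big]\ .$$
\item At any other time: the point $\bar\pi_t$.
\end{itemize}
The process $F(u,\gb_0u+W_u)$ is the conditional expectation of $f(\xb_0)$ given $(\gb_0s+W_s)_{s\le u}$. It therefore converges to $\E[f(\xb_0)\mid\gb_0]=\bar\pi_0$ as $u\to\infty$.

\subsection{Main Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
Assume \eqref{eq:lags}. Then $\int_0^H|\pi_t^{\delta_\gamma,\gamma}-\bar\pi_t|\,dt\to0$ in probability, and
$$\Gc(\pi^{\delta_\gamma,\gamma})\ \longrightarrow\ \X^{\delta,p}$$
in law for the Hausdorff topology. The convergence is joint with the signal: for every bounded measurable function $\Xi$ of $\xb$ and every bounded continuous $\Psi$,
$$\E\big[\Xi\,\Psi\big(\Gc(\pi^{\delta_\gamma,\gamma})\big)\big]\longrightarrow\E\big[\Xi\,\Psi(\X^{\delta,p})\big]\ .$$
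\end{thm}

\begin{proof}[Outline of the proof]
Section \ref{sec:transform} expresses the smoother through the jumps of $\gb$. Section \ref{sec:reduction} reduces it, uniformly in time, to finitely many alarms. It uses an analysis of the detection delay which is carried out in Appendix \ref{app:delay}. Section \ref{sec:proof} finds the joint law of the alarms and concludes.
\end{proof}

If $G$ is injective, then $\bar\pi_t=f(\xb_{t-\delta})$ and $v^0=0$, so that only the spikes of type $1$ are seen. For two states, $\X^{0,1}$ is the spike process $\X$ of \cite{BCC+23,BCNP22}.

\begin{corollary}[Critical window]\label{cor:window}
\
\begin{enumerate}
\item Let $E=\{0,1\}$ and $G(x)=f(x)=x$. Suppose that $\delta_\gamma\to0$ and
$$\frac{\gamma\delta_\gamma-2\log\gamma}{\sqrt{8\log\gamma}}\longrightarrow z\in[-\infty,+\infty]\ .$$
Then $\Gc(\pi^{\delta_\gamma,\gamma})$ converges in law to the set obtained from $\X$ by keeping each spike at a positive time independently with probability $\Phi(-z)$.
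\item Let $E$ be finite, $G$ injective, $\xb_0=o$ and $\kappa_i:=|G(i)-G(o)|^2$. Then, uniformly in $\delta\ge0$,
$$\Pfa(\delta,\gamma)=1-\exp\left(-H\sum_{i\ne o}q(o,i)\,\Phi\Big(\frac{2\log\gamma-\kappa_i\gamma\delta}{\sqrt{8\log\gamma}}\Big)\right)+o(1)\ .$$
\end{enumerate}
\end{corollary}

Write $E_b:=G^{-1}(b)$. A finite chain is \emph{lumpable} \cite{KS60} if $q(\cdot,E_b)$ is constant on $E_a$ whenever $a\ne b$. We say that a bounded family of lags \emph{removes the spikes} if, along every subsequence satisfying \eqref{eq:lags}, all spike segments of $\X^{\delta,p}$ are almost surely points.

\begin{corollary}[When smoothing works]\label{cor:lump}
Let $E$ be finite, let $f(i)$ be the $i$-th vertex of the simplex, and let the law of $\xb_0$ have full support. Suppose that some transition changes the value of $G$, and put
$$\kappa_*:=\min\big\{|G(i)-G(j)|^2\ ;\ q(i,j)>0,\ G(i)\ne G(j)\big\}\ .$$
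A bounded family of lags removes the spikes if and only if the chain is lumpable and
$$\frac{\kappa_*\gamma\delta_\gamma-2\log\gamma}{\sqrt{\log\gamma}}\longrightarrow+\infty\ .$$
\end{corollary}

The last result is proved in Section \ref{sec:exponent}. For $i\in E$, let $n_i\in\{1,2,\dots,\infty\}$ be the least positive number of jumps in which the chain can go from $o$ to $i$. In particular $n_o$ is the length of a shortest cycle through $o$.

\begin{thm}[Error exponent]\label{thm:exponent}
Let $E$ be finite, $G$ injective, and $\xb_0=o$ a non-absorbing state. If $\gamma\delta_\gamma/\log\gamma\to C\in(0,\infty)$, then
$$\Pfa(\delta_\gamma,\gamma)=\gamma^{\,1-\min_{i\in E}I_i+o(1)}\ ,\qquad
I_o:=n_o\ ,\quad I_i:=n_i+\frac{(C\kappa_i-2n_i)_+^2}{8C\kappa_i}\ \ (i\ne o)\ .$$
\end{thm}

For two states with positive rates and $o=0$, we have $n_1=1$ and $n_0=2$. This gives Eq.~\eqref{eq:exp2}.

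\subsection{Further remarks}
\

{\bf On the transition:} In terms of $C$, the window has width $\sqrt{8/\log\gamma}$. This is about $0.93$ for the value $\gamma=10^4$ used in the simulations of \cite{BCNP22}, so one should not expect them to show an abrupt change.

\medskip
{\bf On persistent spikes:} Take three states with $G=(0,0,1)$, and suppose that the third one can be reached from the second but not from the first. A false detection of a jump to the third state makes the observer believe that the signal was previously in the second. Looking further into the past does not undo this belief.

\medskip
{\bf On the initial slice:} The set $\K$ records how $\gb_0$ is learnt during times of order $1/\gamma$. It is a point if $\gb_0$ is deterministic. If $\delta_\gamma\to0$ and $\gamma\delta_\gamma\to\infty$, it also shrinks to a point when the graph is drawn only for $t\ge\delta_\gamma$.

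\medskip
{\bf Notations:} We set
$$L:=\log\gamma\ ,\qquad r:=L^{1/3}/\gamma\ ,\qquad R:=L^2/\gamma\ .$$
The proof of the Main Theorem uses a level $\eps\in(0,1)$ and a mesh $h=H/n$. We send $\gamma\to\infty$, then $h\to0$, then $\eps\to0$. A random quantity $X$ is \emph{negligible} if $\lim_{h\to0}\limsup_{\gamma\to\infty}\P(|X|>\eta)=0$ for all $\eta>0$. The symbol $\Oc(h^2)$ denotes a number whose absolute value has upper limit at most $Kh^2$ as $\gamma\to\infty$. Here $K$ depends only on $\Lambda$, $\eps$ and the test function $\phi$ of Section \ref{sec:proof}.

\section{Smoothing transform}\label{sec:transform}

By the Kallianpur--Striebel formula, the law of the path $\xb$ given $\Yc_t$ has a density with respect to its prior law which is proportional to $e^{\ell_t(w)}$, where
\begin{equation}\label{eq:KS}
\ell_t(w):=\gamma\int_0^tG(w_s)\cdot d\yb_s-\frac\gamma2\int_0^t|G(w_s)|^2\,ds\ .
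\end{equation}
The first integral is a finite sum, with one increment of $\yb$ for each holding interval of $w$. The number of these intervals has all exponential moments. Hence the posterior law is defined for every continuous path $\yb$, and it is continuous in $t$ in total variation. Under the posterior, as under the prior, $\xb$ has no fixed time of discontinuity. It follows that $\pi^{\delta_\gamma,\gamma}$ is continuous.

For a process $U$, the notation $\E[U_t\mid\Yc_t]$ stands for the optional projection. It is c\`adl\`ag when $U$ is c\`adl\`ag with an integrable supremum \cite[Chapter VI]{DM82}.

\begin{lemma}\label{lem:soft}
\
\begin{enumerate}
\item If $|U_t|\le U^*$ for all $t\le H$, then $\P\big(\sup_{t\le H}|\E[U_t\mid\Yc_t]|>\eta\big)\le\E[U^*]/\eta$.
\item If $t>0$ and $U$ is integrable and $\Vc_t$-measurable, then $\E[U\mid\Yc_t]\to U$ in $L^1$.
\item If $U$ is continuous and $(\Vc_t)$-adapted, with $U_0=0$ and $\E\sup_{t\le H}|U_t|<\infty$, then $\sup_{t\le H}|\E[U_t\mid\Yc_t]-U_t|\to0$ in probability.
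\end{enumerate}
\end{lemma}

\begin{proof}
The first point is Doob's inequality for $\E[U^*\mid\Yc_t]$. For $s>0$, the estimator
\begin{equation}\label{eq:ghat}
\hat\gb_s:=\sqrt\gamma\,\big(\yb_s-\yb_{s-1/\sqrt\gamma}\big)
\end{equation}
differs from $\gb_s$ by a term of order $\gamma^{-1/4}$ in probability. This proves (2) for bounded continuous functions of finitely many $\gb_s$ with $0<s\le t$, and these are dense in $L^1(\Vc_t)$.

For (3), put $\hat U_t=\E[U_u\mid\Yc_u]$ with $u=\eta\lfloor t/\eta\rfloor$. By (2) and continuity, $\E\sup_{t\le H}|U_t-\hat U_t|$ tends to zero as $\gamma\to\infty$ and then $\eta\to0$. Since $\hat U$ is $(\Yc_t)$-adapted, it remains to apply (1) to $U-\hat U$.
\end{proof}

Conditioning first on $\Vc_t\vee\sigma(B)$, we obtain
\begin{equation}\label{eq:tower}
\pi^{\delta_\gamma,\gamma}_t=\E[V^\gamma_t\mid\Yc_t]\ ,\qquad V^\gamma_t:=\bar\E_t\big[f(\xb_{t-\delta_\gamma})\big]\ .
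\end{equation}
For a jump time $J$ of $\gb$, define the vectors, of norm at most $2$,
$$\alpha_J:=v_J^0(\gb_J)\ ,\qquad\beta_J:=\bar\E_{J+\delta}\big[f(\xb_J)-f(\xb_{J-})\big]\ .$$
If $\delta=0$, then $\alpha_J+\beta_J=v^1_J(\gb_J)$.

\begin{proposition}\label{prop:transform}
There is a continuous $(\Vc_t)$-adapted process $c$, with $\E\sup_{t\le H}|c_t|<\infty$, such that
\begin{align}
\bar\pi_t&=c_t+\sum_{k\ge1}\big(\alpha_{J_k}\one_{\{J_k\le t\}}+\beta_{J_k}\one_{\{J_k+\delta\le t\}}\big)\ ,\label{eq:barpi}\\
V^\gamma_t&=c_t+\sum_{k\ge1}\big(\alpha_{J_k}\one_{\{J_k\le t\}}+\beta_{J_k}\one_{\{J_k+\delta_\gamma\le t\}}\big)+\Delta^\gamma_t\ ,\label{eq:V}
\end{align}
where $\E\sup_{t\le H}|\Delta_t^\gamma|\to0$.
\end{proposition}

\begin{proof}
Let $S_k(s,t):=\E_{\mathfrak h_k}[f(\xb_s)\mid J_{k+1}>t]$ for $t\ge J_k$. By Eq.~\eqref{eq:nextjump}, $\P_{\mathfrak h_k}(J_{k+1}>t)$ is positive and continuous in $t$. So $S_k$ is continuous in $t$, uniformly in $s$.

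In the variable $s$, the function $S_k$ is c\`adl\`ag and can only jump at $J_1,\dots,J_k$. To see this, condition further on the discrete-time chain. This determines which rings of the clock are $J_1,\dots,J_k$, and given these, every other ring time has a density.

Now $V^\gamma_t=S_k(t-\delta_\gamma,t)$ and $\bar\pi_t=S_k(t-\delta,t)$ on $[J_k,J_{k+1})$. Almost surely, none of the times $J_k$, $J_k+\delta$ equals $H$, and they are all distinct if $\delta>0$. Hence $\bar\pi$ has the jumps displayed in Eq.~\eqref{eq:barpi}, which defines $c$. Likewise $V^\gamma$ jumps only at $J_k$ and $J_k+\delta_\gamma$, by amounts which tend to $\alpha_{J_k}$ and $\beta_{J_k}$. The two jumps merge if $\delta_\gamma=0$.

Subtract from $V^\gamma$ its jumps. By the regularity of the $S_k$, the resulting functions are equicontinuous on $[0,H]$. They converge to $c$ outside a finite set, hence uniformly. Finally, all terms are bounded by a constant times one plus the number of rings in $[0,H]$, so dominated convergence applies.
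\end{proof}

The term $c_0=\bar\pi_0$ contributes $\mu_t:=\E[c_0\mid\Yc_t]=\E[f(\xb_0)\mid\Yc_t]$ to the smoother. Let $\K^\gamma:=\{\mu_t\,;\,t\le h\}$.

\begin{lemma}\label{lem:initial}
Build $\K$ from $W_u=\sqrt\gamma B_{u/\gamma}$. Then $\dH(\K^\gamma,\K)$ and $\sup_{h\le t\le H}|\mu_t-c_0|$ are negligible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:soft}(2), $\mu_h\to c_0$ in $L^1$. Lemma \ref{lem:soft}(1), applied to $(c_0-\mu_h)\one_{\{t\ge h\}}$, gives the second claim.

Let $A_0$ be the event that $\gb$ jumps before $h$, so that $\P(A_0\mid\xb_0)\le\Lambda h$. For $t\le h$, the likelihood \eqref{eq:KS} of a path outside $A_0$ is the weight which defines $F(\gamma t,\gamma\yb_t)$. Conditioning both weighted measures on $A_0^c$ gives
$$|\mu_t-F(\gamma t,\gamma\yb_t)|\le2\P(A_0\mid\Yc_t)+2\Lambda h\ .$$
The supremum of the right-hand side is negligible by Lemma \ref{lem:soft}(1). On $A_0^c$ we have $\gamma\yb_t=\gb_0\gamma t+W_{\gamma t}$ for $t\le h$. The first claim follows, since $\gamma h\to\infty$ and the law of $(\xb,W)$ does not depend on $\gamma$.
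\end{proof}

\section{Reduction to the control of the alarms}\label{sec:reduction}

\subsection{Informal discussion}
We cut time into cells, and raise an alarm when the posterior probability of a jump in the current cell reaches $\eps$. Suppose that the observer has estimators which are accurate whenever the alarm is true. By Lemma \ref{lem:soft}(1), the posterior law gives little mass, at all times, to paths which jump in the cell and disagree with these estimators. This remains so when the alarm is false. The shape of a spike can therefore be deduced from an analysis of true jumps alone.

\subsection{Decomposition of the trajectory}
Let $t_j:=jh$. For $1\le j<n$, let $\theta_j$ be the first jump time of $\gb$ after $t_j$, and let $A_j:=\{\theta_j\le t_{j+1}\}$. We drop the index $j$ when a single cell is considered. The processes
$$\xi_t:=\P(A,\ \theta\le t\mid\Yc_t)\ ,\qquad\chi_t:=\P(A,\ \theta+\delta_\gamma\le t\mid\Yc_t)$$
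are continuous, vanish up to time $t_j$, and satisfy $0\le\chi\le\xi\le1$. For $m\in[\eps,1)$, set
$$\tau^m:=\inf\{t\le t_{j+1}\,;\,\xi_t=m\}\ ,\qquad\tau:=\tau^\eps\ ,\qquad M:=\max_{t\le t_{j+1}}\xi_t\ ,$$
with $\inf\emptyset=\infty$. If $\tau<\infty$ we speak of an \emph{alarm}, which is \emph{true} on $A$ and \emph{false} on $A^c$. Since $\xi_{\tau^m}=m$, every bounded $\Yc_\tau$-measurable variable $Y$ satisfies
\begin{equation}\label{eq:bayes}
m\,\E[Y;\ \tau^m<\infty]=\E[Y;\ \theta\le\tau^m<\infty]\ .
\end{equation}
In particular $\P(\tau<\infty)\le\Lambda h/\eps$, and the expected total number of alarms is at most $\Lambda H/\eps$.

On $A$, let $a=\gb_{t_j}$, $b=\gb_\theta$ and $\kappa=|b-a|^2$. The log-likelihood ratio in favour of the jump, and its passage times, are
$$\lambda_u:=\sqrt\gamma\,(b-a)\cdot(B_{\theta+u}-B_\theta)+\tfrac12\gamma\kappa u\ ,\qquad D(x):=\inf\{u\ge0\,;\,\lambda_u=x\}\ .$$
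Given $\xb$ and $(B_s)_{s\le t_j}$, the process $x\mapsto\gamma\kappa D(x)$ is the passage time process of a Brownian motion with drift $\frac12$. It has stationary independent increments, mean $2x$ and variance $8x$. Put $D:=D(L)$. By the central limit theorem, on $A$ and uniformly in $u\in\R$,
\begin{equation}\label{eq:clt}
\P\big(D>u\mid\xb,(B_s)_{s\le t_j}\big)=\Phi\Big(\frac{2L-\kappa\gamma u}{\sqrt{8L}}\Big)+o(1)\ .
\end{equation}

The next statement is proved in Appendix \ref{app:delay}. Its precision $r$ is much finer than the fluctuations of $D$.

\begin{proposition}\label{prop:delay}
For each cell there are a $(\Yc_t)$-stopping time $\sigma$, a $\Yc_\tau$-measurable variable $\hat\theta$, and an event $\Rc\subset A$ with $\P(A\setminus\Rc)=\Oc(h^2)$, on which
\begin{equation}\label{eq:regular}
\begin{gathered}
\theta\le\tau\le\sigma\le\tau+r\le t_{j+1}\ ,\\
|\hat\theta-\theta|\le r\ ,\qquad|\tau-\theta-D|\le r\ ,\qquad|D-\delta_\gamma|>4r\ .
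\end{gathered}
\end{equation}
Let $\tau':=\tau\vee(\hat\theta+\delta_\gamma-r)$. There are also a $\Yc_\tau$-measurable $\hat\alpha$ and a $\Yc_{\tau'}$-measurable $\hat\beta$, of norm at most $2$, such that, in probability as $\gamma\to\infty$,
\begin{equation}\label{eq:consistent}
\big(|\hat\alpha-\alpha_\theta|+|\hat\beta-\beta_\theta|+1-M\big)\one_\Rc\longrightarrow0\ .
\end{equation}
\end{proposition}

We give each alarm a type, a direction and a label:
$$\ty:=\one_{\{\tau-\hat\theta>\delta_\gamma\}}\ ,\qquad\hat v:=\hat\alpha+\ty\hat\beta\ ,\qquad\rho:=\one_{\{\sigma\le(\tau+r)\wedge t_{j+1}\}}\ .$$
The triple $Z:=(\tau,\ty,\hat v)$ is $\Yc_\tau$-measurable, because $\tau'=\tau$ when $\ty=1$. On $\Rc$ we have $\ty=\one_{\{D>\delta_\gamma\}}$ and
\begin{equation}\label{eq:clear}
\tau+r\le t_{j+1}\ ,\qquad|\tau-\hat\theta-\delta_\gamma|>2r\ .
\end{equation}

Let $\Bc$ be the union of $A\setminus\Rc$, of $\{\sigma\le t_{j+1}\}\setminus A$, and of the event that there is an alarm which violates \eqref{eq:clear}. The second event has vanishing probability, by Eq.~\eqref{eq:cautious} in the appendix. The third is $\Yc_\tau$-measurable, so by Eq.~\eqref{eq:bayes} its probability is at most $\P(A\setminus\Rc)/\eps$. Thus $\P(\Bc)=\Oc(h^2)$, and Lemma \ref{lem:soft}(1) shows that
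\begin{equation}\label{eq:omega}
\sup_{t\le H}\ \sum_j\P(\Bc_j\mid\Yc_t)\quad\text{is negligible.}
\end{equation}
Outside $\Bc$, the label of an alarm is $\rho=\one_A$.

\subsection{Formal statement}

\begin{lemma}\label{lem:profile}
For $t\ge\tau$ we have
\begin{align*}
|\xi_t-\rho|&\le\P(\Bc\mid\Yc_t)&&\text{if }\ t\ge\tau+r\ ,\\
\chi_t&\le\P(\Bc\mid\Yc_t)&&\text{if }\ t<\hat\theta+\delta_\gamma-r\ ,\\
\xi_t-\chi_t&\le\P(\Bc\mid\Yc_t)&&\text{if }\ t\ge\hat\theta+\delta_\gamma+r\ .
\end{align*}
\end{lemma}

\begin{proof}
Replace $\xi_t$ and $\chi_t$ by the indicators of which they are the projections. By Eq.~\eqref{eq:regular}, the three left-hand sides then vanish outside $\Bc$ on the stated time intervals. These intervals are $(\Yc_t)$-optional, and $\rho$ is known at time $\tau+r$. The claim follows by projection.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let
$$\pi^\circ_t:=\mu_t+c_t-c_0+\sum_j\one_{\{\tau_j\le t\}}\big(\hat\alpha_j\xi^j_t+\hat\beta_j\chi^j_t\big)\ .$$
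Then $\sup_{t\le H}|\pi^{\delta_\gamma,\gamma}_t-\pi_t^\circ|\le4\eps$, up to a negligible error.
\end{proposition}

\begin{proof}
We insert Eq.~\eqref{eq:V} into Eq.~\eqref{eq:tower} and use Lemma \ref{lem:soft} throughout. The term $\Delta^\gamma$ can be dropped, and $c_t$ contributes $\mu_t+c_t-c_0$. The jumps of $\gb$ which fall in $[0,h]$, or which are not the first of their cell, have expected number at most $\Lambda h+\Lambda^2Hh$. They can be dropped too. What remains is the sum over the cells of
$$U_t:=\one_A\big(\alpha_\theta\one_{\{\theta\le t\}}+\beta_\theta\one_{\{\theta+\delta_\gamma\le t\}}\big)\ .$$

The projection of $U_t\one_{\{t<\tau\}}$ has norm at most $4\xi_t\one_{\{t<\tau\}}$. This is zero for $t\le t_j$, at most $4\eps$ for $t_j<t\le t_{j+1}$, and at most $4\P(\Bc\mid\Yc_t)$ later on, since $A\cap\{\tau=\infty\}\subset\Bc$. By Eq.~\eqref{eq:omega}, the sum over the cells is at most $4\eps$ plus a negligible term.

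By Eq.~\eqref{eq:regular}, the process $U_t\one_{\{\tau\le t\}}$ differs from
$$\hat\alpha\one_{\{\tau\le t\}}\one_{A\cap\{\theta\le t\}}+\hat\beta\one_{\{\tau'\le t\}}\one_{A\cap\{\theta+\delta_\gamma\le t\}}$$
by at most $8\cdot\one_{A\setminus\Rc}+(|\hat\alpha-\alpha_\theta|+|\hat\beta-\beta_\theta|)\one_\Rc$. This bound has expectation $\Oc(h^2)$, and there are fewer than $H/h$ cells. The displayed process projects to $\hat\alpha\one_{\{\tau\le t\}}\xi_t+\hat\beta\one_{\{\tau'\le t\}}\chi_t$. Lemma \ref{lem:profile} and Eq.~\eqref{eq:omega} allow us to replace $\tau'$ by $\tau$.
\end{proof}

\section{Proof of Main Theorem: Study of the alarms}\label{sec:proof}

\subsection{The Poisson limit}
Consider the point process
$$\Nc^\gamma:=\big\{(Z_j,M_j,\rho_j)\ ;\ \tau_j<\infty\big\}$$
on the compact space $[0,H]\times\{0,1\}\times\{|v|\le4\}\times[\eps,1]\times\{0,1\}$. Its candidate limit $\Nc$ is read from the construction of $\X^{\delta,p}$. It has a point $(t,\ty,v^\ty_t(\gb_t),1,1)$ for each jump $t=J_k\le H$, and a point $(t,\ty,v_t^\ty(b),m,0)$ for each spike with $m\ge\eps$.

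\begin{proposition}\label{prop:poisson}
Let $\phi$ be smooth with values in $[0,1]$, let $\psi$ be bounded and Lipschitz for $\dH$, and let $\Xi$ be a bounded measurable function of $\xb$. Then
$$\lim_{h\to0}\limsup_{\gamma\to\infty}\Big|\E\Big[\Xi\,\psi(\K^\gamma)\prod_{\Nc^\gamma}(1-\phi)\Big]-\E\Big[\Xi\,\psi(\K)\prod_{\Nc}(1-\phi)\Big]\Big|=0\ .$$
\end{proposition}

\begin{proof}
For $\zeta=(t,\ty,v)$, put $\phi^1(\zeta):=\phi(\zeta,1,1)$ and $\phi^0(\zeta):=\int_\eps^1\phi(\zeta,m,0)\,m^{-2}dm$. For $i=0,1$ we average over the type:
$$\bar\phi^{\,i}_t(b):=p\,\phi^i\big(t,1,v^1_t(b)\big)+(1-p)\,\phi^i\big(t,0,v^0_t(b)\big)\ ,\qquad p=p(|b-\gb_{t-}|^2)\ .$$
Let $\Gamma_j:=\int_{t_j}^{t_{j+1}}\!\int\bar\phi^{\,0}_t(b)\,\nu_t(db)\,dt$, evaluated along the path of $\gb$ frozen at $t_j$. It is $\Vc_{t_j}$-measurable and at most $\Lambda h/\eps$. We shall compare the factors
$$X_j:=1-\phi(Z_j,M_j,\rho_j)\one_{\{\tau_j<\infty\}}\ ,\qquad
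\bar X_j:=\big(1-\bar\phi^{\,1}_{\theta_j}(\gb_{\theta_j})\big)\one_{A_j}+e^{-\Gamma_j}\one_{A_j^c}\ .$$
The first is $\Yc_{t_{j+1}}$-measurable. The second is a function of $\xb$ which does not depend on $\gamma$.

In Steps 1 to 3 we fix a cell. We assume $|\Xi|\le1$, and we let $Y$ be any $\Yc_{t_j}$-measurable variable with $|Y|\le1$, which may depend on $\gamma$.

\medskip\noindent
{\bf Step 1: True alarms.}
Let $\ty^*=\one_{\{D>\delta_\gamma\}}$. On $\Rc$, Proposition \ref{prop:delay} shows that $Z-(\theta,\ty^*,v_\theta^{\ty^*}(\gb_\theta))$ tends to zero in probability. When $\delta>0$, this uses that $\ty^*=0$ with probability tending to one. We condition on $\xb$ and $(B_s)_{s\le t_j}$, and apply Eq.~\eqref{eq:clt}:
\begin{equation}\label{eq:true}
\E[\Xi Y\phi^i(Z);\ \Rc]=\E[\Xi Y\bar\phi^{\,i}_\theta(\gb_\theta);\ A]+\Oc(h^2)\ ,\qquad i=0,1\ .
\end{equation}
On $\Rc$ we also have $\rho=1$ and $M\to1$. Taking $i=1$ gives
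\begin{equation}\label{eq:onA}
\E[\Xi Y(X-\bar X);\ A]=\Oc(h^2)\ .
\end{equation}

\medskip\noindent
{\bf Step 2: False alarms.}
For a bounded $\varphi$ and $m\in[\eps,1)$, Eq.~\eqref{eq:bayes} gives
$$\E[Y\varphi(Z);\ \tau^m<\infty,\ \theta>\tau^m]=\Big(\frac1m-1\Big)\,\E[Y\varphi(Z);\ \theta\le\tau^m<\infty]\ .$$
The event on the left differs from $A^c\cap\{M\ge m\}$ by a subset of $A\setminus\Rc$. The event on the right lies between $\Rc\cap\{M\ge m\}$ and $A$. Therefore
\begin{multline*}
\Big|\E[Y\varphi(Z);\ A^c,\ M\ge m]-\Big(\frac1m-1\Big)\E[Y\varphi(Z);\ \Rc]\Big|\\
\le\frac{\|\varphi\|_\infty}{\eps}\big(\P(A\setminus\Rc)+\P(\Rc,\ M<m)\big)\ ,
\end{multline*}
and the last probability tends to zero for every $m<1$.

Now write $\phi(Z,M,0)=\phi(Z,\eps,0)+\int_\eps^1\partial_m\phi(Z,m,0)\one_{\{M\ge m\}}\,dm$, and apply this estimate to each term. An integration by parts gives
$$\Big(\frac1\eps-1\Big)\phi(\zeta,\eps,0)+\int_\eps^1\Big(\frac1m-1\Big)\partial_m\phi(\zeta,m,0)\,dm=\phi^0(\zeta)\ .$$
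Since $\rho=0$ on $A^c\setminus\Bc$, we obtain $\E[Y(1-X);A^c]=\E[Y\phi^0(Z);\Rc]+\Oc(h^2)$. By Eq.~\eqref{eq:true} with $\Xi=1$, and then Eq.~\eqref{eq:nextjump}, this equals $\E[Y\Gamma]+\Oc(h^2)$. As $\Gamma\le\Lambda h/\eps$ and $\P(A)\le\Lambda h$, we conclude that
\begin{equation}\label{eq:offA}
\E[Y(X-\bar X);\ A^c]=\Oc(h^2)\ .
\end{equation}

\medskip\noindent
{\bf Step 3: Inserting the signal.}
The variable $Y(X-\bar X)\one_{A^c}$ is measurable for $\Vc_{t_{j+1}}\vee\sigma(B)$. When it is integrated against $\Xi$, we may therefore replace $\Xi$ by $\E[\Xi\mid\Vc_{t_{j+1}}]$. On $A^c$ the path $\gb$ is constant in the cell, so this conditional expectation agrees there with a $\Vc_{t_j}$-measurable variable $\Xi'$ such that $|\Xi'|\le1$. By Lemma \ref{lem:soft}(2), we may replace $\Xi'$ by $\E[\Xi'\mid\Yc_{t_j}]$, which can be absorbed into $Y$. So Eq.~\eqref{eq:offA} remains true with the extra factor $\Xi$. Together with Eq.~\eqref{eq:onA}, this gives
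\begin{equation}\label{eq:onecell}
\E[\Xi Y(X_j-\bar X_j)]=\Oc(h^2)\ .
\end{equation}

\medskip\noindent
{\bf Step 4: Conclusion.}
Assume $|\psi|\le1$. Apply Eq.~\eqref{eq:onecell} with $Y=\psi(\K^\gamma)\prod_{i<j}X_i$, and with $\Xi\prod_{i>j}\bar X_i$ in place of $\Xi$. The sum over $j$ telescopes, and
$$\limsup_{\gamma\to\infty}\Big|\E\Big[\Xi\,\psi(\K^\gamma)\Big(\prod_jX_j-\prod_j\bar X_j\Big)\Big]\Big|\le KHh\ .$$
By Lemma \ref{lem:initial}, we may replace $\K^\gamma$ by $\K$ in front of $\prod_j\bar X_j$. As $h\to0$, this product converges almost surely to
$$\prod_{0<J_k\le H}\big(1-\bar\phi^{\,1}_{J_k}(\gb_{J_k})\big)\ \exp\Big(-\int_0^H\!\!\int\bar\phi^{\,0}_t(b)\,\nu_t(db)\,dt\Big)\ ,$$
which is the conditional expectation of $\prod_\Nc(1-\phi)$ given $\xb$ and $W$.
\end{proof}

\subsection{Convergence of the graphs}
Fix $\eps$. By a diagonal argument, we can let $h=h_\gamma$ tend to zero so slowly that the negligible quantities above tend to zero in probability, and that Proposition \ref{prop:poisson} becomes an ordinary limit for countable determining families of test functions. Laplace functionals determine the convergence of point processes. Hence $(\K^\gamma,\Nc^\gamma)$ converges in law to $(\K,\Nc)$, jointly with any measurable function of $\xb$.

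Let $\X_\eps$ be the set $\X^{\delta,p}$ without the spikes such that $m<\eps$. Then $\dH(\X_\eps,\X^{\delta,p})\le2\eps$. The set $\X_\eps$ is a function of $c$, of the finite list $(J_k,\alpha_{J_k},\beta_{J_k})_{J_k\le H}$, of $\K$ and of $\Nc$. The points with label $1$ give the types of the successive jumps, and each point $(t,\ty,v,m,0)$ gives the segment $\{t\}\times(\bar\pi_t+[0,m]v)$. Almost surely, the points of $\Nc$ have distinct times, and no spike occurs at $0$, $H$, $J_k$ or $J_k+\delta$. The function is continuous at such configurations. Applied to $(\K^\gamma,\Nc^\gamma)$, it thus yields a set $\X^\gamma_\eps$ which converges in law to $\X_\eps$, jointly with $\xb$.

We now compare $\X_\eps^\gamma$ with the graph of $\pi^\circ$. With probability tending to one, no $\Bc_j$ occurs and the jumps of $\gb$ in $[0,H]$ are exactly the $\theta_j$ for which $A_j$ holds. We attach time windows to the alarms:
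\begin{itemize}
\item to a false alarm, $[\tau,\tau+r]$;
\item to a true alarm when $\delta=0$, $[\theta,\ \tau\vee(\hat\theta+\delta_\gamma)+r]$;
\item to a true alarm when $\delta>0$, both $[\theta,\tau+r]$ and the interval of centre $\theta+\delta$ and radius $|\delta_\gamma-\delta|+2r$.
\end{itemize}
The number of windows is tight, and their lengths tend to zero in probability. By the convergence of $\Nc^\gamma$, with probability tending to one they are pairwise disjoint, and they avoid $[0,h]$ and $H$. The following descriptions hold up to errors which tend to zero uniformly, in probability. They are consequences of Lemmas \ref{lem:initial} and \ref{lem:profile} and of Eqs.~\eqref{eq:barpi}, \eqref{eq:consistent} and \eqref{eq:omega}.

On $[0,h]$, the range of $\pi^\circ$ is $\K^\gamma$. After time $h$ and outside the windows, $\pi^\circ=\bar\pi$. Inside a window, the only term which varies is $\one_{\{\tau\le t\}}(\hat\alpha\xi_t+\hat\beta\chi_t)$ for the alarm in question. By Eq.~\eqref{eq:clear}, we have $\chi=\xi$ from time $\tau$ on if $\ty=1$, and $\chi=0$ on $[\tau,\tau+r]$ if $\ty=0$. There are three cases.
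\begin{enumerate}
\item \emph{False alarm.} During the window, $\xi$ starts at $\eps$, attains its maximum $M$ and ends at $0$. By continuity, the range of the term is $[0,M]\hat v$.
\item \emph{True alarm of type $1$.} The process $\xi$ goes from $\eps$ to $1$. The range of the term is within $4\eps$ of $[0,1](\alpha_\theta+\beta_\theta)$.
\item \emph{True alarm of type $0$.} During $[\tau,\tau+r]$, the range is within $2\eps$ of $[0,1]\alpha_\theta$. Afterwards $\xi=1$. The process $\chi$ passes continuously from $0$ to $1$ between the times $\hat\theta+\delta_\gamma\pm r$, and the term sweeps $\alpha_\theta+[0,1]\beta_\theta$.
\end{enumerate}
These are the slices prescribed for $\X^\gamma_\eps$. With Proposition \ref{prop:reduction}, we get
$$\P\big(\dH(\Gc(\pi^{\delta_\gamma,\gamma}),\X_\eps^\gamma)>9\eps\big)\longrightarrow0\ .$$
The same description shows that, with probability tending to one, $|\pi_t^{\delta_\gamma,\gamma}-\bar\pi_t|\le5\eps$ outside a set of times whose measure tends to zero. Letting $\eps\to0$ proves both claims of Theorem \ref{thm:main}.\qed

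\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:window}]
In both parts it suffices to argue along sequences which satisfy \eqref{eq:lags}. In (1), the limit depends only on $p(1)=\Phi(-z)$. The spikes of type $0$ are points, and those of type $1$ are the spikes of $\X$.

In (2), take $f=\one_{E\setminus\{o\}}$ and condition on $\xb\equiv o$ on $[0,H]$. The number of spikes of type $1$ with $m>\frac12$ is then Poisson with mean $H\sum_iq(o,i)p(\kappa_i)$, because $\int_{1/2}^1m^{-2}dm=1$. The maximal height of a set is continuous for $\dH$, and that of $\X^{\delta,p}$ is almost surely different from $\frac12$. The formula follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lump}]
Spikes of type $1$ require $\delta=0$. They are never points, since $\bar\pi_t+v^1_t(b)$ is carried by $E_b$ and $\bar\pi_t$ is not. For type $0$, Bayes' formula gives, $\nu_t(db)\,dt$-almost everywhere,
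$$\bar\pi_t+v_t^0(b)=\frac{\bar\E_t[f(\xb_{t-\delta})\,q(\xb_t,E_b)]}{\bar\E_t[q(\xb_t,E_b)]}\ .$$

If the chain is lumpable, $q(\xb_t,E_b)$ is constant under $\bar\P_t$, and $v^0=0$. The function $p$ is non-increasing, and $\xb_0$ has full support. So the spikes are removed exactly when $p(\kappa_*)=0$ along every subsequence. This is the stated condition.

Suppose now that $q_b:=q(\cdot,E_b)$ is not constant on $E_a$. Let $Q_a$ be the block of the generator indexed by $E_a$. We work on the event $\{\gb\equiv a\text{ on }[0,H]\}$, which has positive probability, and on which $\nu_t(\{b\})>0$. Put $u=t\wedge\delta$ and $w(i)=\P(\xb_{t-u}=i,\ \gb\equiv a\text{ on }[0,t-u])$, which is positive for $i\in E_a$. The probability vectors $\bar\pi_t$ and $\bar\pi_t+v^0_t(b)$ are proportional to
$$w(i)\,(e^{uQ_a}\one)(i)\qquad\text{and}\qquad w(i)\,(e^{uQ_a}q_b)(i)\ .$$
They differ, because $e^{uQ_a}$ is invertible. Hence no spike towards $b$ is a point, whatever its type and whatever the lag.
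\end{proof}

\section{The error exponent: Proof of Theorem \ref{thm:exponent}}\label{sec:exponent}

We may assume $G(o)=0$. Let $\P_0$ be the law conditioned on $\xb\equiv o$ on $[0,H]$, so that $\P_0\le e^{\Lambda H}\P$. Let $I:=\min_iI_i\in[1,\infty)$, fix an integer $k_0>I+|E|$, and put $R':=(k_0+1)R$. The function
$$\Theta(k,e):=\frac{(k+e/2)^2}{2e}=k+\frac{(e-2k)^2}{8e}$$
increases with $k$, and $I_i=\min_{e\ge C\kappa_i}\Theta(n_i,e)$ for $i\ne o$.

Let $\Tc$ be the event that $\xb$ jumps at most $k_0$ times in each subinterval of $[0,H]$ of length $R'$, and that
$$|B_u-B_s|\le L^{2/3}\sqrt{(u-s)\vee\gamma^{-1}}\qquad(0\le s\le u\le H)\ .$$
Poisson and Gaussian tail bounds give $\P(\Tc^c)\le\gamma^{-k_0+o(1)}$. Let $\Qc_t\in\Yc_t$ be the event that $|\yb_{s+R}-\yb_s|\le\frac R2\min_{i\ne o}|G(i)|$ for all $s\le t-R$. On $\Tc$, the noise contributes $o(R)$ to these increments. For large $\gamma$ this has two consequences. First, $\Tc\subset\Qc_H$ almost surely under $\P_0$. Second,
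\begin{equation}\label{eq:visit}
\text{on }\Tc\cap\Qc_t\ ,\ \ \xb\text{ visits }o\text{ in every subinterval of }[0,t]\text{ of length }R'\ ,
\end{equation}
because such an interval contains a stretch of length $R$ without jumps.

\subsection{Upper bound}
Let $\Sc_t$ be the event that $t-\delta_\gamma$ lies in an excursion of $(\xb_s)_{s\le t}$ away from $o$ which has length at most $R'$ and at most $k_0$ jumps. We count the jump out of $o$, and the jump back to $o$ if there is one. By Eq.~\eqref{eq:visit}, on $\Qc_t$,
$$\P(\xb_{t-\delta_\gamma}\ne o\mid\Yc_t)\le\P(\Sc_t\mid\Yc_t)+\P(\Tc^c\mid\Yc_t)\ .$$
By Lemma \ref{lem:soft}(1), the last term stays below $\frac14$ except on an event of probability at most $4\P(\Tc^c)$.

A path in $\Sc_t$ is determined by this excursion $w$ and by the path obtained by replacing $w$ with the constant $o$. The replacement divides the prior density of the jump times and states by at most a constant. It divides the likelihood \eqref{eq:KS} by $e^{\ell(w)}$, where $\ell(w)$ is the contribution of the excursion. The $k(w)$ jump times of $w$ lie within $R'$ of $t-\delta_\gamma$. Integrating over them, we find a constant $K$ such that
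$$\P(\Sc_t\mid\Yc_t)\le K\sup_w\,(R')^{k(w)}e^{\ell(w)}\ .$$
Outside an event of $\P_0$-probability at most $\gamma^{-k_0+o(1)}$, a false alarm therefore requires a time $t$ and such an excursion $w$ with $\ell(w)\ge(k(w)-o(1))L$.

Under $\P_0$, the variable $\ell(w)$ is Gaussian with mean $-eL/2$ and variance $eL$, where $e=\frac\gamma L\int|G(w_s)|^2ds$. Round $t$ and the jump times down to $\gamma^{-1}\mathbb Z$. This changes $e$ by $o(1)$, and changes $\ell(w)$ by $o(L)$ on $\Tc$. There are $\gamma^{1+o(1)}$ rounded excursions, and each reaches the required level with probability at most $\gamma^{-(1-o(1))\Theta(k,e)}$.

If $w$ returns to $o$, then $\Theta(k,e)\ge k\ge I_o$. If it does not, it lasts at least $\delta_\gamma$. Let $i$ be the state with the smallest $\kappa_i$ among those that it visits. Then $k\ge n_i$ and $e\ge C\kappa_i-o(1)$, so $\Theta(k,e)\ge I_i-o(1)$. A union bound gives $\Pfa\le\gamma^{1-I+o(1)}$.

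\subsection{Lower bound}
Fix a small $\eta>0$. We identify a block $[t-TL/\gamma,t]$ with $[-T,0]$ by rescaling time.

\medskip\noindent
{\bf Step 1: A misleading observation.}
Given a step function $\varphi:[-T,0]\to\R^d$, define the score of a possible path $w$ of the chain on $[-T,0]$ by
$$\Sigma(w):=\int_{-T}^0\Big(\varphi_u\cdot G(w_u)-\tfrac12|G(w_u)|^2\Big)du-k(w)\ .$$
Here $k(w)$ is the number of jumps, increased by $n_i$ if $w$ starts at $i\ne o$. The score is a sum over the excursions away from $o$, and the integrand is at most $\frac12|\varphi_u|^2$. We call the integral of $\frac12|\varphi|^2$ the energy.

We claim that there are $T>C$, a function $\varphi$ of energy at most $I+\eta$, a path $w^*$ starting at $o$ and $\eta_1>0$ such that
\begin{equation}\label{eq:gap}
\Sigma(w)\le\Sigma(w^*)-\eta_1\quad\text{whenever $w$ visits $o$ during }[-C-\eta_1,-C+\eta_1]\ .
\end{equation}

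Suppose first that $I=I_o$. Pick $i\ne o$ on a shortest cycle through $o$. Let $\varphi=G(i)$ on an interval around $-C$ and $\varphi=0$ elsewhere, with energy $n_o-\eta$ to the left of $-C$ and $2\eta$ to the right. Let $w$ visit $o$ close enough to $-C$. Each earlier excursion has $k\ge n_o$, and each later one has $k\ge1$. Hence $\Sigma(w)\le0$. On the other hand, a path which follows the cycle inside the interval, and spends nearly all that time at $i$, has score close to $\eta$.

Suppose now that $I=I_i<I_o$. Let $T_0=\max(C,2n_i/\kappa_i)$, and let $\varphi$ be the constant $\big(\frac12+\frac{n_i}{T_0\kappa_i}\big)G(i)$. Its energy over a time $T_0$ is $\Theta(n_i,T_0\kappa_i)=I$. Choose $T>T_0$ such that the total energy is less than $\min(I+\eta,n_o)$. Every excursion which returns to $o$ then has a negative score. A final excursion of length $u$ has score at most
$$S(u):=\max_{l\ne o}\Big(u\big(\varphi\cdot G(l)-\tfrac12\kappa_l\big)-n_l\Big)_+\ .$$
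The function $S$ is convex and non-negative, with $S(0)=0$ and $S(T)\ge n_i(T/T_0-1)>0$. The paths in \eqref{eq:gap} thus have score at most $\frac{C+\eta_1}TS(T)$. A path which goes quickly to a maximising state and stays there has score close to $S(T)$. This proves the claim.

\medskip\noindent
{\bf Step 2: This observation causes a false alarm.}
Let $s=t-TL/\gamma$ and $\eta_2>0$. Consider the events
\begin{align*}
U_t&:=\Big\{\sup_{-T\le u\le0}\Big|\frac\gamma L\big(\yb_{t+uL/\gamma}-\yb_s\big)-\int_{-T}^u\varphi\Big|<\eta_2\Big\}\ ,\\
U'_t&:=\big\{\P(\xb_s=i\mid\Yc_s)\le\gamma^{-n_i+\eta_2}\ \text{ for all }i\ne o\big\}\ .
\end{align*}
The posterior law of the signal on the block is its law given $\Yc_s$, weighted by the likelihood of the block. On $U_t$, the log-likelihood of $w$ is within $K(k(w)+1)\eta_2L$ of $(\Sigma(w)+k(w))L$. On $U_t'$, the paths with $k(w)=k$ have mass at most $\gamma^{-k+K(k+1)\eta_2}$ given $\Yc_s$, for large $\gamma$. Here and below, $K$ does not depend on $\eta_2$, $k$ or $\gamma$.

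By Eq.~\eqref{eq:gap} and the bound $\Sigma(w)\le I+\eta-k(w)$, the paths which are at $o$ at time $t-\delta_\gamma$ have total weight at most
$$\sum_{k\ge0}\gamma^{\min\{\Sigma(w^*)-\eta_1,\ I+\eta-k\}+K(k+1)\eta_2}\ .$$
The paths which make the jumps of $w^*$, each within $1/\gamma$ of the right time, have weight at least $\gamma^{\Sigma(w^*)-K\eta_2}$. For $\eta_2$ small enough, the ratio of the first weight to the second tends to zero. So $U_t\cap U_t'$ implies a false alarm when $\gamma$ is large.

\medskip\noindent
{\bf Step 3: Conclusion.}
By Eq.~\eqref{eq:visit}, $\P(\xb_s=i,\ \Qc_s)\le(\Lambda R')^{n_i}+\P(\Tc^c)$ if $n_i<\infty$. The other states have probability zero. Markov's inequality then shows that $\P_0(U'_t)\to1$, uniformly in $t$.

Under $\P_0$, the event $U_t$ is independent of $\Yc_s$, and the rescaled observation is a Brownian motion divided by $\sqrt L$. Schilder's theorem gives $p_\gamma:=\P_0(U_t)\ge\gamma^{-I-\eta-o(1)}$, while $p_\gamma\to0$ if $\eta_2$ is small. Take $N=\lfloor\min\{H\gamma/(TL),\,1/(2p_\gamma)\}\rfloor$ consecutive blocks. Decomposing according to the first block in which $U_t$ occurs, we get
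$$\Pfa\ge Np_\gamma\big(1-o(1)-Np_\gamma\big)\ge\gamma^{1-I-\eta-o(1)}\ .$$
Since $\eta$ is arbitrary, the theorem is proved.\qed

\appendix
\section{Asymptotic analysis of the detection delay}\label{app:delay}

We prove Proposition \ref{prop:delay}. The parameters $\eps$, $h$ and $j$ are fixed, and ``w.h.p.'' means outside an event whose probability tends to zero as $\gamma\to\infty$. Let $D_-:=D(L-L^{1/4})$ and $D_+:=D(L+2L^{1/4})$. On $A$, w.h.p., we have $t_j+r\le\theta\le t_{j+1}-2R$, the process $\gb$ does not jump in $(\theta,\theta+2R]$, and
\begin{equation}\label{eq:Dpm}
r\le D_-\le D\le D_+\le R/2\ ,\qquad D_+-D_-\le r/2\ ,\qquad|D-\delta_\gamma|>4r\ .
\end{equation}
Indeed $\gamma\kappa(D_+-D_-)$ has conditional mean $6L^{1/4}$, and the other bounds follow from Eq.~\eqref{eq:clt}.

\medskip\noindent
{\bf Step 1: The alarm is not late.}
For $x\in\R^d$, put
$$Q_x(s,t):=\sqrt{\frac{\gamma}{t-s}}\ \big|\yb_t-\yb_s-x(t-s)\big|\ .$$
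Let $\hat a=\hat\gb_{t_j}$, as in Eq.~\eqref{eq:ghat}. Define $\sigma$ as the first $t\in\gamma^{-1}\mathbb Z$ for which some $s\in\gamma^{-1}\mathbb Z$ with $t_j\le s<t\le s+R$ satisfies $Q_{\hat a}(s,t)^2\ge2L+2L^{1/4}$. For all such pairs $|Q_{\hat a}-Q_a|\le L|\hat a-a|$, and this is at most $\gamma^{-1/5}$ w.h.p.

For $t\le\theta$ we have $Q_a(s,t)^2=|B_t-B_s|^2/(t-s)$. The right-hand side is a chi-square variable with $d$ degrees of freedom. It exceeds $2L+L^{1/4}$ with probability at most a constant times $L^{d/2}\gamma^{-1}e^{-L^{1/4}/2}$. The cell contains at most $(\gamma h+1)L^2$ pairs $(s,t)$, so
\begin{equation}\label{eq:cautious}
\P(\sigma\le\theta\wedge t_{j+1})\longrightarrow0\ .
\end{equation}

On $A$, let $s$ and $t$ be the first grid points after $\theta$ and $\theta+D_+$. The inequality $\frac12|x|^2\ge x\cdot x'-\frac12|x'|^2$ gives, w.h.p.,
$$\tfrac12Q_a(s,t)^2\ge\lambda_{t-\theta}-\lambda_{s-\theta}\ge L+\tfrac32L^{1/4}\ .$$
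The second bound holds because the oscillations of $\lambda$ on $[0,1/\gamma]$ and on $[D_+,D_++1/\gamma]$ are tight. Hence $\sigma\le\theta+D_++1/\gamma\le t_{j+1}$ w.h.p.\ on $A$.

By Eq.~\eqref{eq:cautious}, $\E[1-\xi_\sigma;\ \sigma\le t_{j+1}]=\P(\sigma\le t_{j+1},\ \theta>\sigma)$ tends to zero. It follows that, on $A$, we have $M\to1$ in probability, and w.h.p.
\begin{equation}\label{eq:notlate}
\tau\le\sigma\le\theta+D_++1/\gamma\ .
\end{equation}

\medskip\noindent
{\bf Step 2: The alarm is not early.}
The strong Markov property of the Poisson clock gives
\begin{equation}\label{eq:early}
\P(\tau<\theta\le t_{j+1})\le\Lambda h\,\P(\tau<\infty)\le\Lambda^2h^2/\eps\ .
\end{equation}

Let $\yb^0$ and $\yb^1$ be the observations produced by the same noise $B$ when $\gb$ is frozen at time $t_j$ and at time $\theta$, respectively. By Eq.~\eqref{eq:KS}, $\tau$ is a stopping time on the space of continuous paths, and we may evaluate it on $\yb^0$ and $\yb^1$. Given $\xb$, the law of $\yb^1$ up to time $\theta+u$ has a density with respect to that of $\yb^0$, whose value at $\yb^1$ is $e^{\lambda_u}$. This density is at most $\gamma e^{-L^{1/4}}$ for $u<D_-$. By optional stopping,
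$$\P\big(A,\ \theta\le\tau(\yb^1)<\theta+(D_-\wedge R)\big)\le\gamma e^{-L^{1/4}}\,\P\big(A,\ \theta\le\tau(\yb^0)\le\theta+R\big)\ .$$
Now $\tau(\yb^0)$ is measurable for $\Vc_{t_j}\vee\sigma(B)$. Given this $\sigma$-field, $\theta$ has a density bounded by $\Lambda$, by Eq.~\eqref{eq:nextjump}. So the right-hand side is at most $\Lambda L^2e^{-L^{1/4}}$, which tends to zero.

On $A$, w.h.p., $\yb=\yb^1$ up to time $\theta+R$. Therefore $\tau\ge\theta+D_-$ w.h.p.\ on $A\cap\{\theta\le\tau\}$. Together with Eqs.~\eqref{eq:Dpm} and \eqref{eq:notlate}, this proves there, w.h.p., all the claims of \eqref{eq:regular} which do not involve $\hat\theta$.

\medskip\noindent
{\bf Step 3: Dating the jump.}
Let $\bar\yb_t:=(\yb_t-\yb_{t-r})/r$. Define $\hat b:=\bar\yb_\tau$ and
$$\hat\theta:=\sup\big\{t\in[t_j,\tau]\ ;\ |\bar\yb_t-\hat b|\ge3L^{-1/8}\big\}\ ,\qquad\sup\emptyset=t_j\ .$$
The noise in $\bar\yb_t$ is $(B_t-B_{t-r})/(r\sqrt\gamma)$. Since $\theta$ is independent of $B$ and $R/r=L^{5/3}$, its supremum over $t\in[\theta,\theta+R]$ is of order at most $L^{-1/6}\sqrt{\log L}$ in probability. So, w.h.p.\ on $A$,
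$$|\bar\yb_\theta-a|\le L^{-1/8}\ ,\qquad\sup_{\theta+r\le t\le\theta+R}|\bar\yb_t-b|\le L^{-1/8}\ ,\qquad|b-a|\ge5L^{-1/8}\ .$$
When $\theta+r\le\tau\le\theta+R$, these bounds give $|\hat b-b|\le L^{-1/8}$ and $\theta\le\hat\theta\le\theta+r$.

We let $\Rc$ be $A\cap\{\theta\le\tau\}$ with all the above exceptional events removed. Then \eqref{eq:regular} holds on $\Rc$, and $\P(A\setminus\Rc)=\Oc(h^2)$ by Eq.~\eqref{eq:early}.

\medskip\noindent
{\bf Step 4: Estimating the directions.}
On $A$, the vector $\alpha_\theta$ is a Borel function of $\theta$, of $b$, and of the $\gb_s$ for rational $s\in(0,t_j]$. It is therefore an $L^1$ limit of bounded continuous functions of finitely many of these variables. On $\Rc$, they have the consistent $\Yc_\tau$-measurable estimators $\hat\theta$, $\hat b$ and $\hat\gb_s$. We substitute these estimators and let the approximation improve slowly with $\gamma$. This yields $\hat\alpha$. If $\delta=0$, the same argument yields $\hat\beta$.

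If $\delta>0$, consider the bounded $(\Vc_t)$-adapted process
$$U_t:=\one_{\{\theta\le t\}}\,\bar\E_t\big[f(\xb_\theta)-f(\xb_{\theta-})\big]\ .$$
Almost surely $\theta+\delta$ is not a jump time of $\gb$, so $U$ is continuous there, with value $\beta_\theta$. On $\Rc$ we have $\tau'\to\theta+\delta$. Let $\hat\beta$ be the value of $\E[U_u\mid\Yc_u]$ at $u=\eta\lfloor\tau'/\eta\rfloor$. It is $\Yc_{\tau'}$-measurable. By Lemma \ref{lem:soft}(2), it converges to $\beta_\theta$ in probability on $\Rc$ if $\eta=\eta_\gamma$ tends to zero slowly enough.

Projecting $\hat\alpha$ and $\hat\beta$ onto the ball of radius $2$ completes the proof.\qed

\end{document}
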